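# Cyclicity preservers on the polydisc without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampat proved that a bounded cyclicity-preserving operator between Hardy spaces of polydiscs is a weighted composition operator. In one variable, boundedness is automatic. We show that it is not automatic on $H^p(\mathbb D^n)$ for any $n\ge3$ and $0<p<\infty$. The reason is an explicit function, lying in every such $H^p$, that is not a finite sum of zero-free $H^p$ functions. We also give a continuity-free form of Sampat's theorem in all dimensions: a linear map preserves jointly cyclic pairs if and only if it is a weighted composition operator with cyclic weight.

## 1. Introduction

Throughout, $0<p,q<\infty$. For $E\subset H^p(\mathbb D^n)$, let $[E]$ be the closed span of the products $Pf$, with $P$ a polynomial and $f\in E$. The set $E$ is *cyclic* if $[E]$ is the whole space, or equivalently if $1\in[E]$. A *cyclic pair* is a cyclic set $\{f,g\}$, where $f=g$ is allowed. The members of a cyclic set have no common zero. We use the same terms in other function spaces.

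A *weighted composition operator* $T:H^p(\mathbb D^n)\to H^q(\mathbb D^m)$ has the form $Tf=a\cdot(f\circ b)$, with $b:\mathbb D^m\to\mathbb D^n$ holomorphic. Linear maps are not assumed continuous, and "span" without qualification means algebraic span.

### Previous results

Extending work of Gibson–Lamoureux–Margrave, Mashreghi–Ransford and Kou–Liu, Sampat [S, §4] proved the following.

> Every **bounded** linear map $H^p(\mathbb D^n)\to H^q(\mathbb D^m)$ that preserves cyclic functions is a weighted composition operator with cyclic weight. The converse holds for $q\ge1$. Bounded maps that preserve outer functions are also weighted composition operators.

He also proved the first assertion for a class of spaces that includes the Bergman and Dirichlet-type spaces.

Continuity is known to be unnecessary in the following settings.

* Mashreghi and Ransford [MR] showed that a linear functional on $H^p(\mathbb D)$ that vanishes on no outer function is a multiple of a point evaluation. Hence "bounded" can be deleted above when $n=1$. An analogue for weighted Dirichlet spaces is in [MRR].
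* Chu, Hartz, Mashreghi and Ransford [CHMR] treated spaces with a normalized complete Pick kernel. There, a unital functional that vanishes on no cyclic function is continuous and multiplicative.

These results rest on factorization theorems that are unavailable in the polydisc. For $H^p(\mathbb D^n)$ with $n\ge2$, all results of this type that I know assume continuity, including the recent ones in [BJKS]; see also the overview in [JLS, §1]. The discontinuous examples discussed there concern much smaller test families, such as kernel functions. They do not decide whether testing on all cyclic functions forces continuity.

### New results

The first theorem extends the cyclic part of Sampat's theorem to a characterization with no continuity hypothesis and no restriction on $q$.

**Theorem A.** *Let $m,n\ge1$ and let $T:H^p(\mathbb D^n)\to H^q(\mathbb D^m)$ be linear. The following are equivalent.*

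* (a) *$T$ maps cyclic pairs to cyclic pairs.*
* (b) *$T$ is a weighted composition operator with cyclic weight.*
* (c) *$T$ maps every cyclic set to a cyclic set.*
* (d) *$T$ is bounded and maps cyclic functions to cyclic functions.*

The main result is that, for $n\ge3$, pairs cannot be replaced by single functions in (a). Define

$$
\beta(w)=\sum_{k\ge1}k^{-1/4}w^{2^k},\qquad B(z)=\beta\Big(\frac{z_1+z_2}{2}\Big),\qquad
F_s(z)=\sum_{k\ge1}\Big(\frac{z_3}{2}\Big)^k e^{sB(z)/k}\quad(s>0).
$$

A function $f$ on $\mathbb D^n$ has *polynomial growth* if $|f(z)|\le C(1-\max_j|z_j|)^{-C}$ for some $C$. Every function in any $H^p(\mathbb D^n)$ has polynomial growth.

**Theorem B.** *Let $n\ge3$ and $0<p<\infty$.*

1. *The function $F_1$ belongs to $H^p(\mathbb D^n)$, but is not a finite sum of zero-free holomorphic functions of polynomial growth. The span of the zero-free functions in $H^p(\mathbb D^n)$ has codimension $2^{\aleph_0}$.*
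2. *There is an unbounded linear bijection $T$ of $H^p(\mathbb D^n)$ that fixes every zero-free function. Thus $T$ and $T^{-1}$ preserve cyclic functions, but $T$ is not a weighted composition operator.*
3. *The functions $e^{sz_3B}$, $s\in\mathbb R$, are cyclic. For every function $\chi:\mathbb R\to\mathbb C\setminus\{0\}$ with $\chi(0)=1$, there is a linear functional $\Lambda$ on $H^p(\mathbb D^n)$ that vanishes on no zero-free function and satisfies*
$$\Lambda h=h(0)\quad(h\in H^\infty),\qquad \Lambda(e^{sz_3B})=\chi(s)\quad(s\in\mathbb R).$$

Outer functions are zero-free [R, §4.4], so part 2 also shows that boundedness is needed in Sampat's theorem on outer functions.

Part 3 shows that the failure is not confined to a complement of the span of the cyclic functions. Take $\chi(1)=2$. Then $Tf=\Lambda(f)\cdot1$ preserves cyclicity, but agrees with no weighted composition operator even on the cyclic functions. Indeed, their span contains the polynomials, which forces $a=1$ and $b=0$, whereas $T(e^{z_3B})=2$.

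Taking $\chi(2)\ne\chi(1)^2$ shows that both conclusions of [CHMR] fail for $H^2(\mathbb D^3)$, a tensor product of complete Pick spaces. The non-multiplicative example in [CHMR] is on a space with no cyclic functions.

The method also applies to the Bergman spaces $A^p(\mathbb D^n)$ and to the Dirichlet-type spaces $\mathcal D_\alpha(\mathbb D^n)$, normed by $\|f\|^2=\sum_\nu|\hat f(\nu)|^2\prod_j(\nu_j+1)^\alpha$.

**Theorem C.** *The codimension statement in Theorem B(1), and Theorem B(2), also hold for $A^p(\mathbb D^n)$ when $n\ge2$, and for $\mathcal D_\alpha(\mathbb D^n)$ when $(n-1)(1-\alpha)>1$.*

Finally, failure to span is the only obstruction to automatic continuity.

**Theorem D.** *Fix $m,n\ge1$. Every linear map $H^p(\mathbb D^n)\to H^q(\mathbb D^m)$ that preserves cyclic functions is bounded if and only if the cyclic functions span $H^p(\mathbb D^n)$.*

Together with [MR], Theorem B settles automatic continuity on $H^p(\mathbb D^n)$ for every $n\ne2$. I do not settle $H^p(\mathbb D^2)$. Section 6 shows that a positive answer there for $p=1$ would imply weak factorization on the bidisc.

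## 2. Preliminaries

Let $\sigma$ denote normalized Lebesgue measure on a torus. We use the following standard facts [R, Chapter 3]. The space $H^p=H^p(\mathbb D^n)$ is complete, the polynomials are dense in it, and $\|f\|_p$ is the $L^p$ norm of the radial boundary function $f^*$. The means of $|f|^p$ over $r\mathbb T^n$ increase with $r$, and

$$|f(z)|^p\le\|f\|_p^p\prod_j\frac{1+|z_j|}{1-|z_j|}.$$

**Lemma 1.** *Let $f\in H^p$.*

* (i) *If $h\in H^\infty$, then $hf\in[f]$.*
* (ii) *If $|c|\ge1$, then $z_j-c$ is cyclic.*
* (iii) *If $b\in\mathbb D^n$, then $f-f(b)=\sum_j(z_j-b_j)f_j$ with $f_j\in H^p$.*

*Proof.* (i) The dilate $h_r(z)=h(rz)$ is a uniform limit of polynomials, so $h_rf\in[f]$. By dominated convergence,
$$\|h_rf-hf\|_p^p=\int|h_r-h^*|^p|f^*|^p\,d\sigma\to0 .$$

(ii) By (i), the functions $(z_j-c)/(rz_j-c)$, $0<r<1$, lie in $[z_j-c]$. They are bounded by $2$ and tend to $1$ almost everywhere on $\mathbb T^n$ as $r\to1$.

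(iii) Let $f^{(j)}$ be $f$ with its first $j$ variables fixed at $b_1,\dots,b_j$. Apply the Poisson inequality to $|f|^p$ in each fixed variable. For $r$ near $1$, this bounds the mean of $|f^{(j)}|^p$ over $r\mathbb T^n$ by $C_b\|f\|_p^p$. The function
$$f_j=\frac{f^{(j-1)}-f^{(j)}}{z_j-b_j}$$
is holomorphic, and its denominator is bounded away from zero on these tori. Hence $f_j\in H^p$, and the sum telescopes. ∎

The Gleason–Kahane–Żelazko theorem [G, KZ] states that a unital linear functional on a commutative complex unital Banach algebra is multiplicative if it vanishes on no invertible element. Continuity is not assumed. The next argument comes from [MR].

**Lemma 2.** *Let $\Lambda$ be a linear functional on $H^p$ that vanishes on no cyclic function. For each cyclic $g$ there is $b\in\mathbb D^n$ such that $\Lambda(Pg)=P(b)\Lambda(g)$ for all polynomials $P$.*

*Proof.* If $h$ is invertible in $H^\infty$, then $g\in[hg]$ by Lemma 1(i), so $hg$ is cyclic. Hence $h\mapsto\Lambda(hg)/\Lambda(g)$ is multiplicative on $H^\infty$. Let $b_j$ be its value at $z_j$. This gives the formula.

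If $|b_j|\ge1$, then $[(z_j-b_j)g]$ contains the cyclic function $z_j-b_j$. Thus $(z_j-b_j)g$ is cyclic and is annihilated by $\Lambda$, a contradiction. ∎

## 3. Proofs of Theorems A and D

The next lemma holds beyond Hardy spaces, so we state it in general.

**Lemma 3.** *Let $X$ be a topological vector space of functions on $D\subset\mathbb C^n$ in which the polynomials are dense and multiplication by each $z_j$ is continuous. Assume that:*

* *every $b\notin D$ is a zero of some cyclic polynomial;*
* *$f-f(b)\in\sum_j(z_j-b_j)X$ for all $f\in X$ and $b\in D$.*

*If the kernel of a linear functional $\Lambda$ on $X$ contains no cyclic pair, then $\Lambda f=af(b)$ for some $a\ne0$ and $b\in D$.*

*Proof.* Since $1$ is cyclic, $a=\Lambda1\ne0$. Put $b_j=\Lambda(z_j)/a$ and $Q=z_j-b_j$, so that $\Lambda Q=0$.

For every $f\in X$, approximating $f$ by polynomials shows that $Qf\in[Q]$. Therefore $\{Q,1+Qf\}$ is a cyclic pair, and $a+\Lambda(Qf)\ne0$. This holds for every scalar multiple of $f$, so $\Lambda(Qf)=0$.

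Thus $\Lambda$ vanishes on $\sum_j(z_j-b_j)X$. In particular $\Lambda P=aP(b)$ for all polynomials $P$. The first assumption forces $b\in D$, and the second gives the conclusion. ∎

By Lemma 1, these assumptions hold for $H^p(\mathbb D^n)$.

**Proof of Theorem A.** For $u\in\mathbb D^m$ put $\Lambda_uf=(Tf)(u)$.

(a)⇒(b). A cyclic pair has no common zero, so Lemma 3 gives $\Lambda_uf=a(u)f(b(u))$, with $a(u)\ne0$ and $b(u)\in\mathbb D^n$. The weight $a=T1$ is cyclic by (a), and each $b_j=Tz_j/T1$ is holomorphic.

(b)⇒(c),(d). Point evaluations are continuous, so $T$ has closed graph and is bounded. Let $E$ be cyclic. There are finite sums $\sum_iP_{ki}f_{ki}$, with $P_{ki}$ polynomials and $f_{ki}\in E$, that tend to $1$ as $k\to\infty$. Applying $T$ gives
$$\sum_i(P_{ki}\circ b)\,Tf_{ki}\to a .$$
The coefficients $P_{ki}\circ b$ are bounded, so $a\in[T(E)]$ by Lemma 1(i). Since $a$ is cyclic, so is $T(E)$.

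(c)⇒(a) is trivial.

(d)⇒(b) is Sampat's theorem. It also follows from Lemma 2, applied to $\Lambda_u$ with $g=1$, and the density of the polynomials. ∎

**Proof of Theorem D.** Let $V$ be the span of the cyclic functions. If $h\in H^\infty$ and $C>\|h\|_\infty$, then $h+C$ is invertible and hence cyclic. So $V$ contains $H^\infty$ and is dense.

If $V\ne H^p$, choose a nonzero linear functional $\lambda$ that vanishes on $V$. It is discontinuous, and $Tf=(f(0)+\lambda(f))\cdot1$ is an unbounded cyclicity preserver.

Suppose now that $V=H^p$, and let $\Lambda$ vanish on no cyclic function. By Lemma 2, for each $f\in H^p$ there are numbers $\mu_b(f)$, only finitely many nonzero, such that
$$\Lambda(Pf)=\sum_{b\in\mathbb D^n}\mu_b(f)P(b)\qquad\text{for all polynomials }P.$$
Evaluations at distinct points are linearly independent, so these numbers are unique. Hence each $\mu_b$ is linear and satisfies $\mu_b(z_jf)=b_j\mu_b(f)$. Lemma 1(iii) then gives $\mu_b(f)=f(b)\mu_b(1)$.

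By Lemma 2 with $g=1$, exactly one $\mu_b(1)$ is nonzero. Taking $P=1$ shows that $\Lambda$ is a nonzero multiple of a point evaluation. Applying this to each $\Lambda_u$ shows that any cyclicity preserver is a weighted composition operator. It is therefore bounded. ∎

## 4. Zero-free functions of two variables

The idea is that of Borel's theorem on sums of zero-free entire functions and of Nevanlinna's lemma on the logarithmic derivative. Here we measure growth in one variable and differentiate in another, so that differentiation costs no power of the distance to the boundary.

### 4.1 Small functions

Put
$$\ell(r)=3+\log\frac1{1-r},\qquad m(r,h)=\int_{\mathbb T}\log^+|h(r\zeta)|\,d\sigma(\zeta).$$
Let $\mathcal S$ consist of the holomorphic functions $h$ on $\mathbb D$ with $m(r,h)=O(\log\ell(r))$ as $r\to1$. This is an algebra containing $H^\infty(\mathbb D)$. Let $\mathcal M$ be the field of meromorphic functions on $\mathbb D$, and let $\mathcal K\subset\mathcal M$ be the field of fractions of $\mathcal S$.

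For holomorphic $h\not\equiv0$, the circular means of $\log|h|$ are finite and nondecreasing. Consequently
$$m(r,1/h)\le m(r,h)+O(1)=O(\log\ell(r))\qquad(0\ne h\in\mathcal S).\tag{1}$$

Call a holomorphic function $u(w,t)$ on $\mathbb D^2$ *tempered* if for each $\rho<1$ there is $C$ such that
$$\log|u(w,t)|\le C\ell(|w|)\qquad(w\in\mathbb D,\ |t|\le\rho).$$

**Lemma 4.** *Let $g$ be tempered and zero-free, and let $\tau\in\mathbb D$. Then all the coefficients $c_k$ in the Taylor expansion*
$$g(w,t)=g(w,\tau)\sum_{k\ge0}c_k(w)(t-\tau)^k$$
*belong to $\mathcal S$.*

*Proof.* Write $g=e^G$ and $G(w,t)=\sum_kG_k(w)(t-\tau)^k$. Fix $0<\delta<1-|\tau|$. Choose $C$ so that
$$U(w,t):=C\ell(|w|)-\operatorname{Re}G(w,t)\ge0\qquad(|t-\tau|\le\delta).$$
For $k\ge1$,
$$\delta^kG_k(w)=-2\int_{\mathbb T}U(w,\tau+\delta\xi)\,\bar\xi^{\,k}\,d\sigma(\xi).$$
Since $U$ is nonnegative and harmonic in $t$, we obtain Carathéodory's inequality $\delta^k|G_k(w)|\le2U(w,\tau)$.

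Now average over $|w|=r$. As $\operatorname{Re}G(\cdot,\tau)$ is harmonic,
$$\int_{\mathbb T}|G_k(r\zeta)|\,d\sigma(\zeta)\le2\delta^{-k}\big(C\ell(r)-\operatorname{Re}G(0,\tau)\big).$$
By concavity of the logarithm,
$$m(r,G_k)\le\log\Big(1+\int_{\mathbb T}|G_k(r\zeta)|\,d\sigma(\zeta)\Big)=O(\log\ell(r)).$$
Thus $G_k\in\mathcal S$ for $k\ge1$. Finally, $c_0=1$ and $c_k$ is a polynomial in $G_1,\dots,G_k$. ∎

### 4.2 The lacunary series

**Lemma 5.** *There are constants $c,C>0$ such that*
$$|\beta(w)|\le\beta(|w|)\le C\ell(|w|)^{3/4}\qquad(w\in\mathbb D),\tag{2}$$
$$\int_{\mathbb T}(\operatorname{Re}\beta(r\zeta))^+\,d\sigma(\zeta)\ge c\,\ell(r)^{1/4}\qquad(\tfrac12\le r<1).\tag{3}$$

*Proof.* It suffices to consider $r=|w|\ge\frac12$. Choose $N\ge1$ with $2^{-N-1}<1-r\le2^{-N}$. Then $N$ is comparable to $\ell(r)$, and
$$r^{2^k}\ge\tfrac14\quad(k\le N),\qquad r^{2^k}\le\exp(-2^{k-N-1})\quad(k>N).$$
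Hence $\beta(r)\le\frac43N^{3/4}+O(1)$, which proves (2).

For (3) we use the classical fourth-moment argument for lacunary series. Put $a_k=k^{-1/4}r^{2^k}$ and $A=\sum a_k^2$, so that $A\ge\sqrt N/16$. The function $v(\zeta)=\operatorname{Re}\beta(r\zeta)$ satisfies $\int v=0$ and $\int v^2=A/2$. Since the integer $2^j+2^k$ determines $\{j,k\}$, Parseval's identity gives
$$\int v^4\le\int|\beta(r\zeta)^2|^2=\sum_ka_k^4+4\sum_{j<k}a_j^2a_k^2\le2A^2 .$$
Hölder's inequality $\int v^2\le(\int|v|)^{2/3}(\int v^4)^{1/3}$ now yields $\int|v|\ge\sqrt A/4$. Since $\int v^+=\frac12\int|v|$, (3) follows. ∎

**Lemma 6.** *The functions $e^{\lambda\beta}$, $\lambda\in\mathbb R$, are linearly independent over $\mathcal K$.*

*Proof.* Otherwise, after clearing denominators, there is a relation
$$\sum_{j=0}^Na_je^{\lambda_j\beta}=0,\qquad\lambda_0<\dots<\lambda_N,\quad a_j\in\mathcal S,\quad a_N\ne0 .$$
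Necessarily $N\ge1$. Put $\eta=\lambda_N-\lambda_{N-1}>0$. Where $\operatorname{Re}\beta\ge0$, the relation gives $|a_N|e^{\eta\operatorname{Re}\beta}\le\sum_{j<N}|a_j|$. Therefore, throughout $\mathbb D$,
$$\eta(\operatorname{Re}\beta)^+\le\log^+\frac1{|a_N|}+\sum_{j<N}\log^+|a_j|+\log N .$$
Integrating over $|w|=r$ and using (1) and (3), we get $\ell(r)^{1/4}=O(\log\ell(r))$. This is false as $r\to1$. ∎

### 4.3 An obstruction to finite sums

For $s>0$ put
$$\varphi_s(w,t)=\sum_{k\ge1}(t/2)^ke^{s\beta(w)/k}.$$
The series converges locally uniformly on $\mathbb D^2$, and $|\varphi_s(w,t)|\le e^{s|\beta(w)|}$.

**Proposition 7.** *No nontrivial finite linear combination of the functions $\varphi_s$, $s>0$, is a finite sum of tempered zero-free functions.*

*Proof.* Define the *rank* of $u(w,t)=\sum_ku_k(w)t^k$ as the dimension over $\mathcal K$ of the $\mathcal K$-span of $u_0,u_1,\dots$ in $\mathcal M$. Rank is subadditive. By Lemma 4 with $\tau=0$, a tempered zero-free function has rank one. So a finite sum of such functions has finite rank.

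Let $u=\sum_{i=1}^Id_i\varphi_{s_i}$, where $s_1>\dots>s_I>0$ and $d_1\ne0$. Then
$$u_k=2^{-k}\sum_id_ie^{s_i\beta/k}\qquad(k\ge1).$$
Suppose that $\sum_{k\ge1}\kappa_ku_k=0$ is a finite nontrivial relation over $\mathcal K$, and let $k_0$ be the least index with $\kappa_{k_0}\ne0$. Among the numbers $s_i/k$ with $k\ge k_0$, the largest is $s_1/k_0$, and it occurs only once. The corresponding exponential has coefficient $2^{-k_0}d_1\kappa_{k_0}\ne0$. This contradicts Lemma 6. Hence $u$ has infinite rank. ∎

### 4.4 A Borel-type splitting theorem

Define the *type* of a tempered zero-free function $g$ as the class of $g(\cdot,\frac12)/g(\cdot,0)$ in the quotient group $\mathcal M^\times/\mathcal K^\times$. Multiplying $g$ by a nonzero constant does not change its type.

**Proposition 8.** *If finitely many tempered zero-free functions have sum zero, then those of each fixed type have sum zero.*

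*Proof.* Regard the meromorphic functions on $\mathbb D^2$ as a vector space over $\mathcal M$, whose elements act as functions of $w$.

We first show that the members of a minimal $\mathcal M$-dependent family $g_1,\dots,g_N$ of tempered zero-free functions all have the same type. By minimality, the space of relations $\sum x_jg_j=0$ is one-dimensional over $\mathcal M$, and a nonzero relation has every $x_j\ne0$. Fix such a relation.

Let $\tau\in\{0,\frac12\}$, and let $c_{jk}\in\mathcal S$ be the coefficients given by Lemma 4 for $g_j$ at $\tau$. Comparing Taylor coefficients in $t$, the substitution $y_j=x_jg_j(\cdot,\tau)$ identifies the space of relations with the solution space in $\mathcal M^N$ of
$$\sum_jc_{jk}y_j=0\qquad(k\ge0).$$
This system has coefficients in $\mathcal K$, and its rank is the same over $\mathcal K$ as over $\mathcal M$. Its one-dimensional solution space is therefore spanned by a vector in $\mathcal K^N$. Hence
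$$\frac{x_i\,g_i(\cdot,\tau)}{x_j\,g_j(\cdot,\tau)}\in\mathcal K^\times\qquad\text{for all }i,j .$$
Divide this expression at $\tau=\frac12$ by the same expression at $\tau=0$. The factors $x_i,x_j$ cancel, so $g_i$ and $g_j$ have the same type.

Now take the functions in the statement. From each type choose a maximal $\mathcal M$-independent subfamily. By what we have proved, the union of these subfamilies contains no minimal dependent family, so it is independent. The $\mathcal M$-spans of the different types therefore form a direct sum, and the assertion follows. ∎

## 5. Proofs of Theorems B and C

**Proof of Theorem B.** We restrict to a diagonal, a device used by Rudin [R]:
$$(Rf)(w,t)=f(w,w,t,0,\dots,0).$$
If $f$ has polynomial growth, then $Rf$ is tempered. If $f$ is zero-free, so is $Rf$. Also $RF_s=\varphi_s$.

Let $\zeta\in\mathbb T^n$, with $\zeta_1\bar\zeta_2=e^{i\theta}$ and $0<|\theta|\le\pi$. Then
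$$\tfrac12|\zeta_1+\zeta_2|=\cos(\theta/2)\le1-\frac{\theta^2}{2\pi^2}.$$
By (2), uniformly in $r<1$,
$$|B(r\zeta)|\le C\big(1+\log(\pi/|\theta|)\big)^{3/4}.$$
Thus $e^{M|B(r\zeta)|}\le C_M|\theta|^{-1/2}$ for each $M>0$, and
$$\sup_{r<1}\int_{\mathbb T^n}e^{M|B(r\zeta)|}\,d\sigma(\zeta)<\infty\qquad\text{for every }M>0.\tag{4}$$

*Part 1.* Since $|F_s|\le e^{s|B|}$, (4) shows that $F_s\in H^p$. Applying $R$ and Proposition 7, we see that no nontrivial finite linear combination of the $F_s$ is a finite sum of zero-free holomorphic functions of polynomial growth.

Let $Z$ be the span of the zero-free functions in $H^p$. The family $(F_s)_{s>0}$ is then linearly independent modulo $Z$. Since $H^p$ has cardinality $2^{\aleph_0}$, the codimension of $Z$ is exactly $2^{\aleph_0}$.

*Part 2.* Every polynomial is a difference $(P+C)-C$ of zero-free functions, so $Z$ is dense. Choose a nonzero linear functional $\lambda$ that vanishes on $Z$. It is discontinuous. Put
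$$Tf=f+\lambda(f)\cdot1 .$$
Since $\lambda(1)=0$, this map has inverse $f\mapsto f-\lambda(f)\cdot1$. It is unbounded and fixes $Z$ pointwise. A weighted composition operator that fixes $1,z_1,\dots,z_n$ is the identity, so $T$ is not one.

*Part 3.* Let $g=e^{sz_3B}$. By (4), both $g$ and $1/g$ belong to $H^{2p}$. Choose polynomials $P_k\to1/g$ in $H^{2p}$. Then
$$\|P_kg-1\|_p\le\|g\|_{2p}\,\|P_k-1/g\|_{2p}\to0,$$
so $g$ is cyclic.

The type of $Rg=e^{st\beta(w)}$ is the class of $e^{s\beta/2}$. By Lemma 6, these classes are distinct for distinct real $s$. Choose a function $\gamma:\mathcal M^\times/\mathcal K^\times\to\mathbb C\setminus\{0\}$ that takes the value $\chi(s)$ on the class of $e^{s\beta/2}$. For zero-free $g_1,\dots,g_N\in H^p$, define
$$\Lambda\Big(\sum_jg_j\Big)=\sum_j\gamma(\text{type of }Rg_j)\,g_j(0).$$
If $\sum g_j=0$, then Proposition 8, evaluated at $(w,t)=(0,0)$, shows that the right side is zero. So $\Lambda$ is well defined and linear on $Z$. Extend it linearly to $H^p$.

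By construction, $\Lambda$ vanishes on no zero-free function, and $\Lambda(e^{sz_3B})=\chi(s)$. If $h$ is bounded and zero-free, then $Rh$ has trivial type, because $H^\infty(\mathbb D)\subset\mathcal S$. Hence $\Lambda h=\chi(0)h(0)=h(0)$. Such functions span $H^\infty$. ∎

**Proof of Theorem C.** In each of these spaces $X$, the polynomials are dense and all functions have polynomial growth. The growth bound follows from the sub-mean value inequality for $A^p$, and from Cauchy–Schwarz for $\mathcal D_\alpha$.

The proofs of parts 1 and 2 therefore apply once we have a restriction map $R$ of the same kind as above, and functions $\widetilde F_s\in X$ with $R\widetilde F_s=\varphi_s$. By (2), for all $s,\varepsilon>0$,
$$e^{s|\beta(w)|}\le C_{s,\varepsilon}(1-|w|)^{-\varepsilon}.\tag{5}$$

For $A^p(\mathbb D^n)$ with $n\ge2$, take $Rf(w,t)=f(w,t,0,\dots,0)$ and $\widetilde F_s=\varphi_s(z_1,z_2)$. This function lies in $A^p$ by (5) with $\varepsilon<1/p$.

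For $\mathcal D_\alpha(\mathbb D^n)$, put $d=1$ if $\alpha<0$ and $d=n-1$ if $\alpha\ge0$. The hypothesis gives $1\le d\le n-1$ and
$$\eta:=d(1-\alpha)-1>0 .$$
Let $Rf(w,t)=f(w,\dots,w,0,\dots,0,t)$, with $d$ copies of $w$. For $h=\sum h_kw^k$, put
$$Jh=\sum_{k\ge0}h_k\binom{k+d-1}{d-1}^{-1}\sum_{\nu_1+\dots+\nu_d=k}z_1^{\nu_1}\cdots z_d^{\nu_d}.$$
Then $Jh(w,\dots,w)=h(w)$. By our choice of $d$, we have $\prod_{j\le d}(\nu_j+1)^\alpha\le(k+1)^{d\alpha}$ whenever $\nu_1+\dots+\nu_d=k$. Hence
$$\|Jh\|_{\mathcal D_\alpha}^2\le C\sum_k(k+1)^{-\eta}|h_k|^2\le C'\int_{\mathbb D}|h(w)|^2(1-|w|)^{\eta-1}\,dA(w).$$
By (5) with $\varepsilon<\eta/2$, the norms $\|J(e^{s\beta/k})\|_{\mathcal D_\alpha}$ are bounded in $k\ge1$. Put
$$\widetilde F_s=\sum_{k\ge1}(z_n/2)^kJ(e^{s\beta/k}).$$
Its squared norm is at most $C_s\sum_k4^{-k}(k+1)^\alpha<\infty$, and $R\widetilde F_s=\varphi_s$. ∎

## 6. The remaining case

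For $n=1$, write $f=\theta g$ with $\theta$ inner and $g$ outer. Then $f=(\theta+2)g-2g$ is a difference of cyclic functions, and Theorem D recovers the automatic continuity of [MR].

For $n=2$, Theorems A and D apply, but I do not know whether the cyclic functions span $H^p(\mathbb D^2)$. The construction above uses two variables to produce growth on the diagonal and a third for differentiation.

A zero-free function in $H^1$ is the square of a function in $H^2$. By Theorem D, automatic continuity on $H^1(\mathbb D^2)$ would therefore make every function in that space a finite sum of squares of $H^2(\mathbb D^2)$ functions. In particular it would imply the weak factorization $H^1=H^2\odot H^2$. This is the two-variable Nehari problem, which [BP] describes, in its half-plane form, as open.
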